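# How many facets does the cone of exact games have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studený and Kratochvíl proved that the facets of the cone of exact games correspond to the indecomposable min-semi-balanced set systems, and counted them for at most six players. We prove a quantitative form of their theorem. For $n$ players there are $2^{n^2-n\log_2n+O(n)}$ facets. Only an exponentially small fraction of min-semi-balanced systems are indecomposable, and the previously known infinite families contain only an exponentially small fraction of the facets. We also find the asymptotic number of facets of the cone of totally balanced games. For both cones, recognising a facet is coNP-complete.

## 1. Known and new results

Let $N$ be a set of $n\ge3$ players. A *game* is a function $g:2^N\to\mathbb R$ with $g(\emptyset)=0$. Its *core* consists of the $x\in\mathbb R^N$ with $x(N)=g(N)$ and $x(S)\ge g(S)$ for all $S$, where $x(S)=\sum_{i\in S}x_i$. The game is *exact* if each of these inequalities is tight at some core point. It is *totally balanced* if every subgame has a nonempty core. These games form polyhedral cones $\mathcal E(N)\subseteq\mathcal T(N)$. Let $f_n$ and $t_n$ be their respective numbers of facets.

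Write $\chi_S$ for the incidence vector of $S$, and $v_S$ for its class in $\mathbb R^N/\mathbb R\mathbf 1$. Thus $v_{N\setminus S}=-v_S$.

A *candidate of rank $k$* is a pair $(F,T)$ in which $F$ is a family of $k\ge2$ coalitions with linearly independent vectors $v_S$, and $v_T=\sum_{S\in F}\lambda_Sv_S$ with all $\lambda_S>0$. Then $\sum\lambda_S\chi_S=\chi_T+r\mathbf 1$ for some $r$, and exact games satisfy
$$g(T)+r\,g(N)\ge\sum_{S\in F}\lambda_Sg(S).\tag{1}$$
The systems $F\cup\{T\}$ are the *purely min-semi-balanced systems* of [SK], by Lemma 2(d) there. A candidate is *indecomposable* if
$$v_E\in\operatorname{cone}\{v_S:S\in F\}\quad\text{only for}\quad E\in F\cup\{T,\emptyset,N\}.\tag{2}$$

A family $\mathcal B$ of proper subsets of $M$ is *min-balanced* if its incidence vectors are linearly independent and $\chi_M$ is a strictly positive combination of them. It is *irreducible* if their cone contains $\chi_E$ only for $E\in\mathcal B\cup\{\emptyset,M\}$. Let $b_k$ count the min-balanced systems on $k$ points, and let $i_k$ count the irreducible ones. Put
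$$M_n=\frac{2^{n^2-n+1}}{(n-1)!}.$$

### Previous results

1. Lohmann, Borm and Herings [LBH] gave a finite, redundant inequality description of $\mathcal E(N)$. The main theorem of Studený and Kratochvíl [SK] says that **the facets of $\mathcal E(N)$ correspond bijectively, through (1), to the indecomposable candidates**. They computed $f_3,\dots,f_6=6,44,280,7006$.

2. Kroupa and Studený [KS, Theorem 5.1] proved that the facets of $\mathcal T(N)$ correspond to the irreducible min-balanced systems $\mathcal B$ on sets $M\subseteq N$ with $|M|\ge2$. The inequality is $g(M)\ge\sum\lambda_Sg(S)$, where $\chi_M=\sum\lambda_S\chi_S$.

3. By [SK, §§5.2 and 8.2], the indecomposable systems with union different from $N$ are the systems $\mathcal B\cup\{M\}$ with $\mathcal B$ irreducible on $M\subsetneq N$. Those with nonempty intersection are their complementary systems, and the two classes are disjoint. Let $\kappa_n$ be the number of these facets. They were conjectured in [KS] to be all the facets of $\mathcal E(N)$. This holds for $n\le5$, and [SK] disproved it for $n=6$.

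4. Bludov and Zuev [BZ], and independently García-Segador, Grabisch, Laplace Mermoud and Miranda [GGLM], proved that $b_n\sim2^{n^2-n+1}/n!$. Together with [SK], this gives $f_n\le(1+o(1))M_n$.

We know of no better general upper bound for $f_n$, no comparable lower bound, and no asymptotic formula for $t_n$. The recent hardness results of [GT] concern different cones of games.

### New results

**Theorem A.** There is $c>0$ such that, for all large $n$,
$$\left(\tfrac14+c\right)^nM_n\ \le\ f_n\ \le\ (1-c)^nM_n .$$
In particular, $\log_2f_n=n^2-n\log_2n+O(n)$. Moreover:

- (i) There are $(1+o(1))M_n$ candidates, so all but an exponentially small fraction of them are decomposable.
- (ii) All but an exponentially small fraction of the facets come from systems of exactly $n$ sets with union $N$ and empty intersection.

**Theorem B.** Almost every min-balanced system is irreducible, and
$$t_n\sim i_n\sim\frac{2^{n^2-n+1}}{n!},\qquad \kappa_n\sim 8n\,4^{-n}M_n .$$

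**Theorem C.** Given a rational inequality as a list of its nonzero terms, it is coNP-complete to decide whether it defines a facet of $\mathcal E(N)$. The same holds for $\mathcal T(N)$.

Thus the two similar-looking facet conditions behave in opposite ways: irreducibility almost always holds, while indecomposability almost always fails. Unless NP = coNP, neither can be replaced by a condition with polynomially checkable certificates. We do not determine the exponential rate of $f_n/M_n$.

## 2. The facet criterion for arbitrary configurations

We first give a short proof of the criterion of [SK], in a form that covers arbitrary families of coalitions and faces of every dimension. As a statement about polyhedra, it is close to the theory of irredundancy domains [Mc, FI], the minimal centred simplices of [BBB], and the extremity test of [SK18]. Our claims of novelty concern Theorems A–C.

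Let $\Omega$ be a finite set of nonzero vectors in a Euclidean space, no two positively proportional. For $h:\Omega\to\mathbb R$, a *witness* for $u\in\Omega$ is a linear functional $x$ with $x\ge h$ on $\Omega$ and $x(u)=h(u)$. Let $K$ be the set of $h$ for which every $u$ has a witness. It is a projection of a polyhedral cone, hence polyhedral.

For $h\in K$, let $Z_u$ be the set of $v$ at which every witness for $u$ is tight. Let $D(h)\subseteq\mathbb R^\Omega$ be spanned by the linear dependencies supported on one of the sets $Z_u$. A *circuit* is a minimal linearly dependent family.

**Proposition 1.** The smallest face of $K$ containing $h$ spans $D(h)^\perp$. The cone $K$ is full-dimensional, and its facets are given exactly by the following inequalities.

- (I) $h(u)\ge\sum_{v\in F}\lambda_vh(v)$, where $F\subseteq\Omega$ is independent, $|F|\ge2$, $u=\sum\lambda_vv$ with all $\lambda_v>0$, and $\Omega\cap\operatorname{cone}F=F\cup\{u\}$.
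- (II) $0\ge\sum_{v\in C}\lambda_vh(v)$, where $C\subseteq\Omega$ is a circuit, $\sum\lambda_vv=0$ with all $\lambda_v>0$, and modulo $\operatorname{span}C$ the vectors of $\Omega\setminus C$ are nonzero and no two are positively proportional.

*Proof.* The span of the face consists of the $h'$ with $h\pm\varepsilon h'\in K$ for some $\varepsilon>0$. Suppose $x^\pm$ are witnesses for $u$ with respect to $h\pm\varepsilon h'$. Their average is a witness for $u$ with respect to $h$, so both are tight on $Z_u$. Hence $h'$ agrees with a linear functional on $Z_u$.

Conversely, suppose $h'$ agrees with a functional $y_u$ on each $Z_u$. By averaging, choose a witness $x_u$ tight exactly on $Z_u$. For small $\varepsilon$, the functionals $x_u\pm\varepsilon y_u$ are witnesses for $h\pm\varepsilon h'$. This proves the first assertion. The function $h(v)=-\|v\|$ has $Z_u=\{u\}$ for all $u$, so $K$ is full-dimensional.

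Inequalities (I) and (II) are valid, as one sees by applying a witness. Also
$$\Omega\cap\operatorname{cone}Z_u=Z_u.\tag{3}$$
Indeed, let $w=\sum_{v\in Z_u}\mu_vv$ with $\mu\ge0$, and let $x,x'$ be witnesses for $u,w$. Then $x(w)=\sum\mu_vh(v)\le x'(w)=h(w)$.

*Every facet is listed.* Suppose $\dim D(h)=1$, and choose a dependent set $Z_u$. Strict complementarity for the linear program $\min\{x(u):x\ge h\}$ gives $u=\sum_{v\in Z_u}\mu_vv$ with all $\mu_v>0$. This relation spans $D(h)$. If $\mu_u<1$, then (3) gives type (I).

If $\mu_u\ge1$, the relation is a positive dependency on a circuit $C$ on which $h$ is linear. Every $x\ge h$ is then tight on $C$, so $C\subseteq Z_w$ for all $w$. Since $\operatorname{cone}C=\operatorname{span}C$, a failure of the last condition in (II) would, by (3), give a second dependency in some $Z_w$.

*Every listed inequality is a facet.* For (II), take $h(v)=-\operatorname{dist}(v,\operatorname{span}C)$. Then $h\in K$ and $Z_w=C\cup\{w\}$ for all $w$, so $\dim D(h)=1$.

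For (I), start with $h=0$ on $F$. Mark the origin, a strictly feasible point, and for each $v\in F$ a feasible point $x_v$ tight only at $v$. Add the vectors $w\notin F\cup\{u\}$ one at a time. No marked point minimises $x(w)$ on the current polyhedron, because $w$ is not in the cone of its tight vectors. So some strictly feasible $x_w$ has a smaller value at $w$ than every marked point. Put $h(w)=x_w(w)$ and mark $x_w$. Finally put $h(u)=0$. Then $Z_u=F\cup\{u\}$ and $Z_v=\{v\}$ for $v\ne u$, so $\dim D(h)=1$. ∎

For games, take $\Omega=\{v_S:\emptyset\ne S\ne N\}$ and $h(v_S)=g(S)-|S|g(N)/n$. Type (I) is then (1) together with (2).

Type (II) does not occur. Since $\Omega=-\Omega$, it would force $C=\{v_S,v_{N\setminus S}\}$, where we may assume $|S|\ge2$. For $\emptyset\ne R\subsetneq S$, the vectors $v_R$ and $v_{R\cup(N\setminus S)}$ lie outside $C$ and agree modulo $\operatorname{span}C$. This recovers the theorem of [SK]. Taking a subset of $\Omega$ gives its analogue for games with restricted cooperation.

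## 3. Random matrices and the number of candidates

Norms without a subscript are Euclidean or operator norms. We say that an event is *overwhelming* if it fails with probability at most $e^{-cn}$ for some $c>0$ and all large $n$. Let $X$ be uniform in $\{\pm1\}^{n\times n}$.

We will use an elementary truncation bound. If $\|x\|=1$ and $\|x\|_1\le\delta\sqrt n$, and $x'$ keeps only the $k=\lceil\delta n\rceil$ entries of $x$ of largest modulus, then
$$\|x-x'\|^2\le\|x\|_1^2/k\le\delta.\tag{4}$$
We also use five known facts.

- **(R1)** $X$ is singular with probability $(\frac12+o(1))^n$ [Ti].
- **(R2)** The event $\|X\|\le3\sqrt n$ is overwhelming. This follows from $\|X\|/\sqrt n\to2$ [BS, Chapter 5] and Talagrand's concentration inequality.
- **(R3)** For some $\beta\in(0,1)$, the following event is overwhelming: $\|Xx\|\ge\beta\sqrt n\|x\|$ whenever $\|x\|_1\le\beta\sqrt n\|x\|$. By (4) and (R2), this follows from the bound for compressible vectors in [RV1, Lemma 3.3].
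- **(R4)** For fixed $\eta\in(0,1]$, it is overwhelming that between $\eta n/2$ and $\eta n$ singular values of $X$ are at most $\eta\sqrt n$. Indeed, by the Marchenko–Pastur theorem [BS, Chapter 3], the singular values of $X/\sqrt n$ have limiting density $\sqrt{4-s^2}/\pi$, which lies in $(0.55,0.64)$ on $[0,1]$. Changing one row changes the count by at most one, so the bounded differences inequality applies.
- **(R5)** Fix $\tau>0$. For uniform $\sigma\in\{\pm1\}^n$, the event $\big|\|P_W\sigma\|^2-\dim W\big|<\tau n$ is overwhelming, uniformly over subspaces $W$. Here $P_W$ is the orthogonal projection. This is the Hanson–Wright inequality [RV2].

Write $\xi_S=2\chi_S-\mathbf 1$. For coalitions $S_1,\dots,S_{n-1}$, put
$$Y=(\xi_{S_1},\dots,\xi_{S_{n-1}},\mathbf 1).\tag{5}$$
The $v_{S_i}$ are linearly independent exactly when $Y$ is invertible. If the $S_i$ are independent and uniform, multiplying the rows of $Y$ by independent random signs gives a uniform sign matrix.

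The next lemma uses the complementation argument of [BZ, GGLM], which goes back to Wendel [W]. Let $s_{n,k}$ be the number of candidates of rank $k$.

**Lemma 2.** We have $s_{n,n-1}\sim M_n$ and $\sum_{k\le n-2}s_{n,k}\le(\frac14+o(1))^nM_n$.

*Proof.* Let $\pi_j$ be the probability that the vectors of $j$ random coalitions form a circuit. Consider an ordered circuit of size $k+1$. Of the $2^{k+1}$ ways to complement its members, exactly two make the last vector a positive combination of the others. Hence
$$s_{n,k}=2^{n(k+1)-k}\,\pi_{k+1}/k!.$$
By (R1) and (5), we have $\pi_{n-1}\le(\frac12+o(1))^n$, and a union bound gives $\pi_n\to1$. This handles $k=n-2$ and $k=n-1$.

A subspace of dimension $k+1$ contains at most $2^{k+1}$ zero-one vectors. So the span of $k$ independent vectors $v_{S_i}$ contains $v_T$ for at most $2^{k+1}$ sets $T$. The $2^k$ complementations of the $S_i$ generate disjoint open cones in this span. Averaging gives $s_{n,k}\le2^{nk+1}/k!$, which is at most $n^24^{-n}M_n$ for $k\le n-3$. ∎

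## 4. The upper bound

By Lemma 2, the open cone of $n-1$ random coalitions contains about two vectors $v_T$ on average. We show that it nevertheless almost never contains any.

For invertible $X$, let $\nu(X)$ be the number of distinct vectors $\operatorname{sgn}(X^{-1}\xi)$ with $\xi\in\{\pm1\}^n$, where $\operatorname{sgn}0=1$. For singular $X$, put $\nu(X)=0$.

**Lemma 3.** For some $c>0$ and all large $n$, we have $\mathbb E\,\nu(X)\le e^{-cn}2^n$.

*Proof.* Put $\eta=\beta^2/8$, $R=2/(\beta\eta)$ and $\eta'=1/(4R^2)$. Since $\nu\le2^n$, it suffices to bound $\nu(X)$ for an invertible $X$ satisfying (R3), and (R4) for both $\eta$ and $\eta'$.

Let $W'$ be spanned by the left singular vectors with singular value at most $\eta'\sqrt n$. By (R5), all but an exponentially small fraction of the vectors $\xi$ satisfy $\|P_{W'}\xi\|^2\ge\eta'n/4$. The exceptional $\xi$ contribute at most one sign vector each.

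For any other $\xi$, put $x=X^{-1}\xi$. Then
$$\|x\|^2\ge\frac{\eta'n/4}{\eta'^2n}=R^2 .$$
Thus $\|Xx\|=\sqrt n<\beta\sqrt n\|x\|$, and (R3) gives $\|x\|_1>\beta\sqrt n\|x\|$.

Let $W$ be spanned by the right singular vectors with singular value at most $\eta\sqrt n$. Then $\dim W\le\eta n$ and
$$\|x-P_Wx\|\le\frac{\|\xi\|}{\eta\sqrt n}=\frac1\eta\le\frac\beta2\|x\|.$$
For $\sigma=\operatorname{sgn}x$, it follows that
$$\|P_W\sigma\|\,\|x\|\ge\langle\sigma,P_Wx\rangle\ge\|x\|_1-\sqrt n\,\|x-P_Wx\|\ge\frac\beta2\sqrt n\,\|x\|.$$
So $\|P_W\sigma\|^2\ge2\eta n$. The subspace $W$ depends only on $X$. By (R5), only an exponentially small fraction of all sign vectors satisfy this inequality. ∎

By (2), an indecomposable candidate $(F,T)$ is determined by $F$. For an independent family $S_1,\dots,S_{n-1}$, the vector $v_T$ lies in its open cone exactly when the first $n-1$ entries of $Y^{-1}\xi_T$ are positive. Complementing $S_i$ reverses the sign of the $i$th entry. Therefore at most $\nu(Y)$ of the $2^{n-1}$ complementations have some $v_T$ in their open cone.

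Changing the signs of rows does not change $\nu$. So the number of facets of rank $n-1$ is at most
$$\frac{2^{n(n-1)}}{(n-1)!}\cdot\frac{\mathbb E\,\nu(X)}{2^{n-1}}\le e^{-cn}M_n.$$
Together with Lemma 2, this proves the upper bound and assertion (i) of Theorem A.

## 5. A rigidity lemma

From now on, $X$ is a $d\times d$ sign matrix with columns $X_i$, and $d$ is large. Call $X$ *regular* if:

- it is invertible and $\|X\|\le3\sqrt d$;
- every column has mean in $[-0.1,0.1]$;
- the vector $z=X^{-1}\mathbf 1$ has no zero entry.

A uniform $X$ is regular with probability $1-o(1)$. This follows from (R1), (R2), Hoeffding's inequality, and Cramer's rule together with the remark after (5).

The next lemma is in the spirit of Odlyzko's theorem on spans of random sign vectors [O]. Here the columns span the whole space, so we constrain the coefficients instead. Part (a) uses a sparse net as in [RV1].

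**Lemma 4.** There is $\delta\in(0,1)$ such that, for every fixed $C>0$, the following holds with probability $1-o(1)$. Suppose
$$Xx=\xi+t\mathbf 1,\qquad \xi\in\{\pm1\}^d,\quad t\in\mathbb R.$$
Let $x_i$ be an entry of $x$ of largest modulus, and put $y=x-x_ie_i$. Then:

- (a) $\|y\|_1\ge\delta\sqrt d\,\|y\|$;
- (b) if $\|y\|\le C/\sqrt d$, then $\xi\in\{\pm\mathbf 1,\pm X_i\}$.

*Proof of (a).* We show that a failure of (a) would force $Xx$ to take at least three values.

*Step 1.* Let $w$ be a unit vector and $Z=\sum w_j\varepsilon_j$, with independent uniform signs $\varepsilon_j$. We claim that there are signs $s_1,s_2,s_3$ and intervals $I_1,I_2,I_3$, depending only on $w$, such that:

- $\mathbb P(Z\in I_\ell)\ge1/152$ for each $\ell$;
- for every $a\ge\|w\|_\infty-0.01$, the sets $s_\ell a+I_\ell$ are at mutual distance at least $0.08$.

If $\|w\|_\infty\le0.1$, the Berry–Esseen theorem puts the distribution function of $Z$ within $0.1$ of the standard normal one. Take all $s_\ell=1$ and the intervals $(-\infty,-1]$, $[-\frac12,\frac12]$ and $[1,\infty)$.

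Otherwise some $|w_j|>0.1$. Conditioning on the other signs gives $\mathbb P(|Z|\ge0.1)\ge\frac12$. Chebyshev's inequality and symmetry then give $\mathbb P(0.1\le Z\le2)\ge\frac18$. So some interval $I\subseteq[0.1,2]$ of length $0.1$ has probability at least $1/152$, as does $-I$. Since $a\ge0.09$, the sets $a+I$, $a-I$ and $-a-I$ are separated as required.

*Step 2.* Let $k=\lceil\delta d\rceil$. For each $i$ and each $k$-subset of $[d]\setminus\{i\}$, choose a $\sqrt\delta$-net of the unit vectors supported on that subset, of size at most $(3/\sqrt\delta)^k$.

Given $i$, a corresponding net vector $w$, and a sign $\tau$, say that row $j$ has *kind $\ell$* if $\tau X_{ji}=s_\ell$ and $(Xw)_j\in I_\ell$. Since $w_i=0$, this has probability at least $1/304$, independently for different rows. By Chernoff's bound there are at least $d/400$ rows of each kind, except with probability $3e^{-c_0d}$, where $c_0>0$ is absolute.

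For large $d$, there are $\exp(O(\delta\log(1/\delta))d)$ triples $(i,w,\tau)$. Fix $\delta\le10^{-8}$ small enough that, with probability $1-o(1)$, the conclusion holds for all triples. Assume this, and assume that $X$ is regular.

*Step 3.* Suppose (a) fails. Then $y\ne0$, and by (4) the vector $\hat y=y/\|y\|$ is within $3\sqrt\delta$ of a net vector $w$ with $w_i=0$. Put $\tau=\operatorname{sgn}x_i$ and $a=|x_i|/\|y\|$. Then $a\ge\|\hat y\|_\infty\ge\|w\|_\infty-0.01$.

Since $\|X(\hat y-w)\|^2\le81\delta d$, fewer than $d/400$ entries of $X(\hat y-w)$ have modulus at least $0.04$. Choose one row of each kind avoiding these entries. On the chosen rows, $Xx/\|y\|=\tau aX_i+X\hat y$ takes three distinct values. But $\xi+t\mathbf 1$ takes at most two.

*Proof of (b).* Put $q=\lfloor9C^2\rfloor+1$. For a $q$-subset $J\subseteq[d]$, let
$$V_J=\{v:\ Xv\text{ is constant outside }J\}.$$
This subspace depends only on the rows outside $J$, and has dimension $q+1$ if $X$ is invertible.

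Condition on the rows outside $J$, and apply Hoeffding's inequality to each vector of an orthonormal basis of $V_J$. A union bound shows that the following holds except with probability $O(d^qe^{-\sqrt d/2})$: whenever $\dim V_J=q+1$,
$$|(Xv)_j|\le\sqrt{q+1}\,d^{1/4}\|v\|\qquad(v\in V_J,\ j\in J).\tag{6}$$
Assume this, and assume that $X$ is regular.

Let $\|y\|\le C/\sqrt d$, so that $\|Xy\|\le3C$. Each sign occurs at least $0.45d$ times in $X_i$. Hence there are rows $j_+$ and $j_-$ with $X_{j_\pm i}=\pm1$ and $|(Xy)_{j_\pm}|\le5C/\sqrt d$. Put
$$a=\tfrac12(\xi_{j_+}-\xi_{j_-}),\qquad b=\tfrac12(\xi_{j_+}+\xi_{j_-}),\qquad \xi'=aX_i+b\mathbf 1.$$
Then $\xi'\in\{\pm\mathbf 1,\pm X_i\}$. Subtracting the equations in rows $j_+$ and $j_-$ gives $|x_i-a|\le5C/\sqrt d$. So $x'=x-ae_i$ satisfies
$$\|x'\|\le6C/\sqrt d,\qquad Xx'=\xi-\xi'+(t+b)\mathbf 1.$$

If $X_{ji}=\pm1$, then $\xi_j-\xi'_j=(Xy)_j-(Xy)_{j_\pm}$. Thus $\xi_j\ne\xi'_j$ forces $|(Xy)_j|\ge1$, which happens in at most $9C^2<q$ rows.

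Suppose such a row $j$ exists. Choose a $q$-set $J$ containing all such rows. It also contains a row $l$ with $\xi_l=\xi'_l$. Then $x'\in V_J$, and (6) gives
$$2=|(Xx')_j-(Xx')_l|\le12C\sqrt{q+1}\,d^{-1/4}.$$
This is false for large $d$. Hence $\xi=\xi'$. ∎

## 6. The lower bounds

Call $X$ *good* if it is regular and satisfies the conclusions of Lemma 4 with $C=9/\delta$. There are $(1-o(1))2^{d^2}$ good matrices. Changing the sign of column $i$ preserves goodness and changes only the sign of $z_i$. Consequently:
$$\text{each sign pattern of }z\text{ occurs for }(1-o(1))2^{d^2-d}\text{ good matrices.}\tag{7}$$

Put $p=(\delta/20)^2$ and $N=[d]\cup\{0\}$, so $n=d+1$. Let $A_i=\{j\in[d]:X_{ji}=1\}$. Given $U\subseteq[d]$, define
$$S_i=A_i\cup\{0\}\quad(i\in U),\qquad S_i=A_i\quad(i\notin U).$$
Let $u\in\{\pm1\}^d$ be the sign vector of $U$. If $E\subseteq N$ has sign vector $(\xi,\xi_0)$, then $v_E=\sum x_iv_{S_i}$ is equivalent to
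$$Xx=\xi+t\mathbf 1\quad\text{and}\quad\langle u,x\rangle=\xi_0+t\quad\text{for some }t\in\mathbb R.\tag{8}$$

**Lemma 5.** Let $X$ be good and $|U|\le pd$. If (8) has a solution $x\ge0$, then $\xi\in\{\pm\mathbf 1,\pm X_i\}$ for some $i$. Moreover, $\sum_{j\in U}|z_j|<\frac12\|z\|_1$.

*Proof.* Define $i$ and $y$ as in Lemma 4, and let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. We have $x_i\Pi X_i=\Pi\xi-\Pi Xy$ and $\|\Pi X_i\|\ge\sqrt d/2$. Hence
$$|x_i|\le2\|\Pi\xi\|/\sqrt d+6\|y\|\le2+6\|y\|.\tag{9}$$

Averaging the rows of the first equation in (8) gives $t\ge-0.1\|x\|_1-1$. Since $\langle u,x\rangle=2x(U)-\|x\|_1$, the second equation gives
$$0.9\|x\|_1\le2+2x(U)\le2+2x_i+2\sqrt{pd}\,\|y\|\le6+(12+0.1\delta\sqrt d)\|y\|.$$
By Lemma 4(a), $\|x\|_1\ge\delta\sqrt d\|y\|$. For large $d$ we obtain $0.7\delta\sqrt d\|y\|\le6$. So $\|y\|\le C/\sqrt d$, and Lemma 4(b) proves the first claim.

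For the second claim, apply Lemma 4(a) and the first inequality of (9) to $x=z$ and $\xi=\mathbf 1$. Both use only the equation $Xz=\mathbf 1$. Since $\Pi\xi=0$, they give $\|z\|\le7\|y\|\le7\|z\|_1/(\delta\sqrt d)$. Therefore
$$\sum_{j\in U}|z_j|\le\sqrt{pd}\,\|z\|\le\tfrac7{20}\|z\|_1.\qquad∎$$

### Proof of Theorem B

Let $X$ be good, with all entries of $z$ of the same sign. A combination $\sum x_i\chi_{A_i}$ is constant on $[d]$ exactly when $x$ is a multiple of $z$. For $x_i=|z_i|$ the constant is positive. So $\mathcal B=\{A_1,\dots,A_d\}$ is min-balanced on $[d]$.

Suppose $\chi_E=\sum x_i\chi_{A_i}$ with $x\ge0$. Lemma 5 with $U=\emptyset$ shows that $E$ is $\emptyset$, $[d]$, $A_i$ or $[d]\setminus A_i$ for some $i$. In the last case $x=-e_i+tz$, with $t\ne0$ because $x\geq0$. Then $x_j>0$ for all $j\ne i$, so each such $A_j$ is disjoint from $A_i$. The rows of $X$ indexed by $A_i$ are then identical, contradicting invertibility. Thus $\mathcal B$ is irreducible.

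By (7), $i_d\ge(1-o(1))2^{d^2-d+1}/d!$. Since $i_d\le b_d\sim2^{d^2-d+1}/d!$, we get $i_d\sim b_d$.

Items 2 and 3 of Section 1 give
$$t_n=\sum_{k=2}^n\binom nk i_k,\qquad \kappa_n=2\sum_{k=2}^{n-1}\binom nk i_k .$$
The numbers $a_k=\binom nk2^{k^2-k}/k!$ satisfy $a_{k-1}/a_k\le k^24^{1-k}\le1$. So each sum is asymptotic to its last term. Hence $t_n\sim i_n$ and $\kappa_n\sim2n\,i_{n-1}\sim8n4^{-n}M_n$. ∎

### Completion of the proof of Theorem A

Let $X$ be good with $z_1<0$ and $z_2,\dots,z_d>0$. Choose any $U$ with $1\in U$ and $|U|=\lfloor pd\rfloor$. We claim that
$$F=\{S_1,\dots,S_d\},\qquad T=A_1=S_1\setminus\{0\}$$
is an indecomposable candidate.

*Independence.* By the sign pattern of $z$ and Lemma 5,
$$1-\langle u,z\rangle=1+\|z\|_1-2\sum_{j\in U}|z_j|+2|z_1|>2|z_1|.\tag{10}$$
A relation $\sum x_iv_{S_i}=0$ means that $x=tz$ and $\langle u,x\rangle=t$ for some $t$. By (10), this forces $t=0$.

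*Positivity.* Put $t=2/(1-\langle u,z\rangle)$ and $x=e_1+tz$. By (10), $0<t<1/|z_1|$, so all entries of $x$ are positive. Also $Xx=X_1+t\mathbf 1$ and $\langle u,x\rangle=-1+t$. This is (8) for $E=T$.

*Indecomposability.* Suppose (8) holds with $x\ge0$, and apply Lemma 5. If $\xi=\pm\mathbf 1$, then $x$ is a multiple of $z$. Since $z$ has entries of both signs, $x=0$ and $E\in\{\emptyset,N\}$. Otherwise $\xi=\pm X_i$ and $x=\pm e_i+tz$, with the same sign. There are three cases.

- If $t<0$, then $x_j<0$ for $j\notin\{1,i\}$, which is impossible.
- If $t=0$, then $x=e_i$ and $E=S_i$.
- If $t>0$, then $x_1\ge0$ forces $i=1$ and the plus sign. Thus $\xi=X_1$ and $E\in\{S_1,T\}$.

This proves the claim.

The ordered list $(S_1,\dots,S_d)$ determines $(X,U)$, so each facet arises at most $d!$ times. By (7),
$$f_n\ge(1-o(1))\frac{2^{d^2-d}}{d!}\binom{d-1}{\lfloor pd\rfloor-1}\ge(1-o(1))\,2^{\lfloor pd\rfloor}\,4^{-n}M_n .$$
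This is the lower bound of Theorem A.

Finally, by Lemma 2 and Theorem B, at most $(\frac14+o(1))^nM_n$ facets have rank below $n-1$, union different from $N$, or nonempty intersection. Comparison with the lower bound proves (ii). ∎

## 7. Proof of Theorem C

**Membership in coNP.** Linear algebra decides in polynomial time whether an inequality is a positive multiple of (1) for some candidate. If it is, a set $E$ violating (2) certifies that it is not a facet, and this certificate is checked by solving a linear system. The same argument applies to $\mathcal T(N)$, using min-balanced systems.

**Hardness.** Let $\mathcal B$ be min-balanced on $M$, and let $N=M\cup\{0\}$ with a new player $0$. By items 2 and 3 of Section 1, the inequality of $\mathcal B$ defines a facet of either cone exactly when $\mathcal B$ is irreducible. So it suffices to show that reducibility is NP-hard.

We reduce from positive 1-in-3 SAT, which is NP-complete [Sch]. An instance consists of triples $Q\subseteq[k]$, which we may assume cover $[k]$. It asks for $y\in\{0,1\}^k$ with $y(Q)=1$ for every triple.

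Put $q=k+2$, $a=2q+2$ and $L=qa$. Take $q$ disjoint *blocks* of $L$ *items* each, indexed by $[k]\cup\{\alpha,\omega\}$. The players in $M$ are the following $L$-element sets of items.

1. Every block except block $\omega$.
2. For all distinct items $c,e,e'$ with $e,e'$ in one block: two sets that contain $c$, have exactly $a$ items in each block, and differ only by exchanging $e$ for $e'$.
3. For each triple $Q$: one set with $a+\gamma_b$ items in block $b$, where
$$\gamma_b=q\,[b\in Q]-2q\,[b=\alpha]-1$$
and brackets denote indicators.

These sets exist because $2\le a<L$, $\sum_b\gamma_b=0$ and $1\le a+\gamma_b\le L$. The construction has polynomial size. Players of types 2 and 3 meet every block.

For each item $c$, let $S_c=\{P\in M:c\in P\}$, and let $\mathcal B$ consist of these coalitions. The combination $\sum x_c\chi_{S_c}$ has value $x(P)$ at player $P$.

*The system is min-balanced.* The weights $x_c=1/L$ give $\chi_M$. Suppose $x(P)=0$ for all $P$. Type 2 makes $x$ constant on blocks, and type 1 makes it zero outside block $\omega$. Any player of type 2 then makes it zero on block $\omega$ too. So the vectors $\chi_{S_c}$ are linearly independent.

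*If $\mathcal B$ is reducible, the instance is solvable.* Let $\sum x_c\chi_{S_c}=\chi_E$ with $x\ge0$ and $E\notin\mathcal B\cup\{\emptyset,M\}$. Then $x$ is positive on two distinct items $c,c'$.

Every player containing $c$ has $x(P)=1$. By type 2, $x_e=x_{e'}$ whenever $e,e'\ne c$ lie in one block. The same holds with $c'$ in place of $c$. Each block has an item outside $\{c,c'\}$, so $x$ is constant on blocks. Write its value on block $b$ as $y_b/L$.

Type 1 gives $y_b\in\{0,1\}$ for $b\ne\omega$. Players of types 2 and 3 meet every block, so they have $x(P)=1$. This gives $\sum_by_b=q$ and, for each triple, $\sum_b\gamma_by_b=0$. Hence
$$y(Q)=1+2y_\alpha\quad\text{for every triple }Q.$$
If $y_\alpha=1$, then all $y_b=1$ and $E=M$, which was excluded. So $y_\alpha=0$, and $y$ solves the instance.

*If the instance is solvable, $\mathcal B$ is reducible.* Extend a solution by $y_\alpha=0$ and $y_\omega=q-\sum_{b\in[k]}y_b>0$. Put $x_c=y_b/L$ on block $b$. The same calculation shows that $x(P)\in\{0,1\}$ for every player, so $\sum x_c\chi_{S_c}=\chi_E$ for some $E\subseteq M$.

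Block $\alpha$ is a player outside $E$, so $E\ne M$. Since $x$ has at least two positive entries, linear independence gives $E\notin\mathcal B\cup\{\emptyset\}$. Thus $\mathcal B$ is reducible. ∎

## References

- [BBB] A. Belovs, E. Blais, A. Bommireddi, *Testing convexity of functions over finite domains*, arXiv:1908.02525.
- [BS] Z. Bai, J. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
- [BZ] M. Bludov, N. Zuev, *Enumerating minimal balanced collections*, arXiv:2511.19323.
- [FI] F. Fillastre, I. Izmestiev, *Shapes of polyhedra, mixed volumes, and hyperbolic geometry*, arXiv:1310.1560.
- [GGLM] P. García-Segador, M. Grabisch, D. Laplace Mermoud, P. Miranda, *On the closest balanced game*, arXiv:2601.15318.
- [GT] M. Grabisch, H. R. Tiwary, *Polyhedral methods for cooperative games: small lifts and hard faces*, arXiv:2609.24593.
- [KS] T. Kroupa, M. Studený, *Facets of the cone of totally balanced games*, Math. Methods Oper. Res. 90 (2019); arXiv:1812.00576.
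- [LBH] E. Lohmann, P. Borm, P. J.-J. Herings, *Minimal exact balancedness*, Math. Social Sci. 64 (2012).
- [Mc] P. McMullen, *Representations of polytopes and polyhedral sets*, Geom. Dedicata 2 (1973).
- [O] A. Odlyzko, *On subspaces spanned by random selections of ±1 vectors*, J. Combin. Theory Ser. A 47 (1988).
- [RV1] M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).
- [RV2] M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).
- [Sch] T. Schaefer, *The complexity of satisfiability problems*, STOC 1978.
- [SK] M. Studený, V. Kratochvíl, *Facets of the cone of exact games*, Math. Methods Oper. Res. 95 (2022), 35–80. Numbering follows arXiv:2103.02414.
- [SK18] M. Studený, V. Kratochvíl, *Linear criterion for testing the extremity of an exact game based on its finest min-representation*, Internat. J. Approx. Reason. 101 (2018).
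- [Ti] K. Tikhomirov, *Singularity of random Bernoulli matrices*, Ann. of Math. 191 (2020).
- [W] J. Wendel, *A problem in geometric probability*, Math. Scand. 11 (1962), 109–111.
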